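\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\let\leq=\leqslant
\let\geq=\geqslant
\newcommand{\F}{\mathbb F}
\newcommand{\V}{\mathfrak V}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}

\title[Nonsoluble length and wreath products]
{Nonsoluble Length of Finite Groups and Iterated Wreath Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime, and let $W_m$ be the $m$-fold iterated wreath product of groups of order $p$. For $p=2$ and $p=3$ we prove that $W_m$ is a section of every finite group of non-$p$-soluble length $m$. For these primes and every proper variety $\V$, it follows that the largest non-$p$-soluble length of a finite group with Sylow $p$-subgroups in $\V$ is exactly the largest $m$ such that $W_m\in\V$. In particular, we obtain the optimal bound when the Sylow $p$-subgroups satisfy a law $w^{p^e}\equiv1$, where $w$ is any nontrivial word. For every $p\geq5$ we show that the formula for varieties fails, but remains correct up to a factor of $2$.
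\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and $G$ a finite group. Consider the normal series of $G$ in which every factor is $p$-soluble or a direct product of nonabelian simple groups of order divisible by $p$. The least possible number of factors of the second kind is the \emph{non-$p$-soluble length} $\lambda_p(G)$, and $\lambda(G)=\lambda_2(G)$ is the \emph{nonsoluble length}. Estimates for these parameters go back to Hall and Higman \cite{HH}. The terminology is due to Khukhro and Shumyatsky \cite{KS}, who asked the following.

\begin{problem}\label{prob}
Given a proper group variety $\V$, let $\Lambda_p(\V)$ be the supremum of $\lambda_p(G)$ over the finite groups $G$ with Sylow $p$-subgroups in $\V$. Is $\Lambda_p(\V)$ finite?
\end{problem}

They proved finiteness for products of soluble varieties and varieties of finite exponent. Contreras-Rojas and Shumyatsky \cite{CS} studied powers of the derived words $\delta_n$, where $\delta_0=x_1$ and $\delta_{n+1}$ is the commutator of two copies of $\delta_n$ in disjoint variables. Their theorem says that if $p$ is odd and a Sylow $p$-subgroup of $G$ satisfies $\delta_n^{p^e}\equiv1$, then $\lambda_p(G)\leq n+e$. They expected the same to hold for $p=2$. (The bound is printed in \cite{CS} as $n+e-1$, but the proof there takes $\delta_1$ to be $x_1$. The group $\Alt(5)\wr\Alt(5)$, with $p=5$ and $n=e=1$, shows that the shift is needed.) Later Fumagalli, Leinen and Puglisi \cite{FLP2} solved Problem~\ref{prob} for $p=2$ by showing that $\lambda(G)$ is smaller than the length of any nontrivial law of a Sylow $2$-subgroup.

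Our concern is the exact value of $\Lambda_p(\V)$. Write $W_m=C_p\wr\dots\wr C_p$ for a Sylow $p$-subgroup of $\Sym(p^m)$, with $W_0=1$. Our main result makes no reference to laws.

\begin{theorem}\label{main}
Let $P$ be a Sylow $p$-subgroup of a finite group $G$ with $\lambda_p(G)=m\geq1$.
\begin{enumerate}
\item[(a)] If $p\leq3$, or more generally if no nonabelian composition factor of $G$ has a subgroup of index $p$, then $W_m$ is a section of $P$.
\item[(b)] In all cases $W_{\lfloor m/2\rfloor+1}$ is a section of $P$.
\end{enumerate}
\end{theorem}

For a proper variety $\V$ put
$$\mu_p(\V)=\max\{m:\ W_m\in\V\}.$$
This is finite, because free groups are residually $p$ and every finite $p$-group embeds in some $W_m$. The next theorem determines the primes for which $\mu_p$ gives the optimal bound in Problem~\ref{prob}.

\begin{theorem}\label{var}
\begin{enumerate}
\item[(a)] If $p\leq3$, then $\Lambda_p(\V)=\mu_p(\V)$ for every proper variety $\V$.
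\item[(b)] If $p\geq5$, then $\mu_p(\V)\leq\Lambda_p(\V)\leq2\mu_p(\V)$ for every proper variety $\V$.
\item[(c)] If $p\geq5$, then there are a constant $c>1$ and proper varieties $\V$, with $\mu_p(\V)$ arbitrarily large, such that $\Lambda_p(\V)\geq c\,\mu_p(\V)$.
\end{enumerate}
\end{theorem}

For a nontrivial word $w$, let $\mu_p(w)$ be the largest $m$ such that $w$ is a law of $W_m$.

\begin{corollary}\label{words}
Let $w$ be any nontrivial word, and suppose that a Sylow $p$-subgroup of a finite group $G$ satisfies $w^{p^e}\equiv1$. Under the hypothesis of Theorem~\ref{main}(a),
$$\lambda_p(G)\leq\mu_p(w)+e.$$
For $p\leq3$ this bound is attained for all $w$ and $e$. Without that hypothesis, $\lambda_p(G)\leq2(\mu_p(w)+e)$.
\end{corollary}

Since $W_m$ has derived length $m$, we have $\mu_p(\delta_n)=n$, and $\mu_p(w)\leq n-1$ for a multilinear commutator $w$ of weight $n$. So the results of \cite{CS} do hold for $p=2$. For other words the optimal bound can be far smaller than the weight suggests. For instance, $W_m$ has nilpotency class $p^{m-1}$ \cite{Ka}, so for $\gamma_n=[x_1,\dots,x_n]$ and $p\leq3$ it is $\lceil\log_pn\rceil+e$.

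\begin{corollary}\label{global}
Let $w$ be any nontrivial word. If a finite group $G$ satisfies $w^{2^ek}\equiv1$ with $k$ odd, then $\lambda(G)\leq\mu_2(w)+e$.
\end{corollary}

The case $w=x_1$ is known; see \cite[Proposition 6.1.4]{BS}. For $p\geq5$ we do not know the best constant in Theorem~\ref{var}(b), nor whether the bound $\mu_p(w)+e$ holds for all multilinear commutators.

The proofs depend on the classification of finite simple groups, through the structure of their automorphism groups, a theorem of Guralnick \cite{Gu} and, for $p=2$, the reduction theorem of \cite{FLP1}. From \cite{FLP2} we borrow the plan of proving a statement about all faithful permutation representations by induction on the length. The Frattini reductions in Lemma~\ref{core} also have counterparts there. The induction in \cite{FLP2} follows one point along the letters of one word, whereas ours keeps track of a whole permutation $p$-group.

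\section{Preliminaries}

Actions are on the right and on nonempty finite sets. Let $R_p(G)$ be the largest normal $p$-soluble subgroup of a finite group $G$. If $G$ is not $p$-soluble, let $\Delta(G)$ be the set of simple direct factors of the socle of $G/R_p(G)$, and let $K_p(G)$ be the kernel of the action of $G$ on $\Delta(G)$. We quote two results. The first holds because $\lambda_p(K_p(G))\leq1$ by \cite[Lemma 2.1]{KS}.

\begin{lemma}\label{kern}
We have $\lambda_p(G/K_p(G))\geq\lambda_p(G)-1$.
\end{lemma}

Let $\mathcal L$ consist of the groups $L_2(q)$ with $q\geq5$ odd, the group $L_3(3)$, and the groups $L_2(2^r)$ and $Sz(2^r)$ with $r$ an odd prime. All of them have abelian outer automorphism groups. The second result is contained in \cite[Theorem 1.1]{FLP1}.

\begin{lemma}\label{rare}
Every finite group has a subgroup of the same nonsoluble length whose nonabelian composition factors belong to $\mathcal L$.
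\end{lemma}

For $Q\leq\Sym(X)$, we write elements of $A\wr_XQ$ as $(a_x)\pi$, with $a_x\in A$ and $\pi\in Q$. We identify $C_p$ with the additive group of $\F_p$. For $\varnothing\neq Y\subseteq X$, let $X[Y]$ be the set of all $\F_p$-valued functions whose domain is a $Q$-translate of $Y$. An element $(v_x)\pi$ of $C_p\wr_XQ$ sends such a function $f$ to the function $x^\pi\mapsto f(x)+v_x$. If $Q$ is transitive, this action on $X[Y]$ is transitive and faithful. It is the usual imprimitive action when $|Y|=1$, and the product action when $Y=X$. Unless stated otherwise, $W_m$ is taken in its usual action of degree $p^m$, so that $W_{i+j}=W_i\wr W_j$.

Let $G$ act on $\Omega$, and let $Q\leq\Sym(X)$ be a transitive $p$-group. We say that $(G,\Omega)$ \emph{covers} $(Q,X)$ if there are a $p$-subgroup $P\leq G$, an epimorphism $\theta:P\to Q$ and points $\omega\in\Omega$, $x\in X$ such that $\theta(P_\omega)\leq Q_x$. The point $x$ can be prescribed, so covering is a transitive relation. If the action factors through $G/K$ and $(G/K,\Omega)$ covers $(Q,X)$, then so does $(G,\Omega)$: take a Sylow $p$-subgroup of the preimage of $P$.

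The rest of this section is devoted to the following inductive step.

\begin{proposition}\label{step}
Let $G$ be a finite group that is not $p$-soluble and acts faithfully on $\Omega$. If $p=2$, assume that the members of $\Delta(G)$ belong to $\mathcal L$. If $(G,\Delta(G))$ covers $(Q,X)$, then $(G,\Omega)$ covers $(C_p\wr_XQ,X[Y])$ for some nonempty $Y\subseteq X$. If no member of $\Delta(G)$ has a subgroup of index $p$, one can take $|Y|=1$.
\end{proposition}

We first study a single direct factor. Let $L$ be a normal subgroup of $p$-power index in a finite group $\hat L$. By a \emph{pair} $(A,\phi)$ we mean a $p$-subgroup $A$ with $AL=\hat L$, together with a homomorphism $\phi:A\to\F_p$ that is nonzero on $A\cap L$. For $J\leq L$, let $J^A$ denote the \emph{set} of $A$-conjugates of $J$. A pair is \emph{adapted} to $J$ if $\phi(N_A(J))=0$, and \emph{strongly adapted} to $J$ if in addition $J^L\not\subseteq J^A$. The existence of such pairs depends only on the $\hat L$-class of $J$.

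The set $J^{\hat L}$ splits into $L$-classes of equal size. A subgroup $A$ with $AL=\hat L$ permutes these transitively, so
\begin{equation}\label{ratio}
|J^A\cap J^L|/|J^L|=|J^A|/|J^{\hat L}|.
\end{equation}

\begin{lemma}\label{chain}
Let $J\leq L$.
\begin{enumerate}
\item[(a)] If $B\leq C$ are $p$-subgroups of $\hat L$ with $BL=\hat L$ and $J^B\neq J^C$, then $J$ has an adapted pair $(A,\phi)$ with $|J^A|=p|J^B|$.
\item[(b)] Suppose that $|J^L|$ is a power of $p$ and that, for some prime $\ell\neq p$, a Sylow $\ell$-subgroup $D$ of $L$ normalizes at most $|J^L|/p^2$ members of $J^L$. Then $J$ has a strongly adapted pair.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a chain $B=A_0<\dots<A_k=C$ with all indices $p$, and let $A=A_i$ be the first term with $J^{A_i}\neq J^B$. Then $|J^A|=p|J^B|$ and $N_A(J)\leq A_{i-1}$. Since $A=A_{i-1}(A\cap L)$, any $\phi$ with kernel $A_{i-1}$ will do.

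(b) We may assume that $D\leq N_L(J)$. Let $B$ be a Sylow $p$-subgroup of $N_{\hat L}(D)$, and let $C\geq B$ be one of $\hat L$. The Frattini argument gives $BL=\hat L$. As $D$ normalizes every member of $J^B$, we get $|J^B|\leq|J^{\hat L}|/p^2$ from \eqref{ratio}. Also $J^C=J^{\hat L}$, since $|J^{\hat L}|$ is a power of $p$. The pair given by (a) has $|J^A|<|J^{\hat L}|$, so it is strongly adapted by \eqref{ratio}.
\end{proof}

For the rest of the section $S$ is a nonabelian simple group of order divisible by $p$, with $S\in\mathcal L$ if $p=2$. Let $\hat S$ be the preimage in $\Aut S$ of a Sylow $p$-subgroup of $\Out S$; all choices are conjugate. Pairs for $S$ are taken in $\hat S$. Each of the following conditions ensures that every $J$ with $1<J<S$ has an adapted pair.
\begin{enumerate}
\item[(C1)] There is a $p$-subgroup $B$ with $BS=\hat S$ such that $\Aut S$ has a $p$-element of order greater than $|B|$.
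\item[(C2)] There are a $p$-subgroup $A$ with $AS=\hat S$ and an element $1\neq z\in A\cap S$ such that, for every $D\leq A$ with $z\notin D$, there is a pair $(A,\phi)$ with $\phi(D)=0$.
\end{enumerate}
Indeed, $\hat S$ acts faithfully on $J^{\hat S}$. Under (C1), a Sylow $p$-subgroup $C\geq B$ of $\hat S$ therefore has an orbit longer than $|B|$, and Lemma~\ref{chain}(a) applies to a member of that orbit. Under (C2), replace $J$ by a conjugate not normalized by $z$ and take $D=N_A(J)$. Note that the requirement on $D$ in (C2) is automatic if $A$ is elementary abelian.

\begin{lemma}\label{odd}
If $p$ is odd, then (C1) or (C2) holds.
\end{lemma}

\begin{proof}
If $\hat S=S$, then (C1) holds with $B=1$. Otherwise $S$ is of Lie type. We use the description of $\Aut S$ as a split extension of the group of inner-diagonal automorphisms by the group of field and graph automorphisms \cite[Theorem 2.5.12]{GLS}. The former group is $\mathbf G^F$, where $\mathbf G$ is a simple algebraic group of adjoint type and $F$ is a Steinberg endomorphism. Let $\langle\sigma\rangle$, of order $p^a$, be the Sylow $p$-subgroup of the cyclic group of field automorphisms.

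Exclude for the moment the case $S={}^3D_4(q)$, $p=3$. Then $F=F_0^{p^a}$ for a Steinberg endomorphism $F_0$, and we may take $\sigma$ to be induced by $F_0$. The usual Shintani argument shows the following.
\begin{quote}
$(*)$ If $1\neq x\in\mathbf G^{F_0}$ is a $p$-element, then $\mathbf G^F\langle\sigma\rangle$ has an element of order $p^a|x|$.
\end{quote}
To see this, work in $\mathbf G\rtimes\langle F_0\rangle$. By the Lang--Steinberg theorem, $(x^{-1}F)^g=F$ for some $g\in\mathbf G$. Then $x^g$ and $y=F_0^g$ commute with $F$, so $x^g\in\mathbf G^F$ and $y\in\mathbf G^FF_0$. Since $y^{p^a}=x^gF$, the automorphism induced by $y$ has order $p^a|x|$.

If $\hat S=S\langle\sigma\rangle$, then $(*)$ gives (C1) with $B=\langle\sigma\rangle$, because $\sigma$ centralizes an element of order $p$ in $S$. The same $B$ works in the excluded case. There $\hat S=S\langle\sigma\rangle$, and $\sigma$ induces a field automorphism of order $3^a$ on the section $L_2(q^3)$ arising from two opposite short root subgroups. Applying $(*)$ to $L_2(q^3)$ gives an element of order $3^{a+1}$.

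Suppose that $S=D_4(q)$ and $p=3$. Take $B=\langle\sigma\rangle\times\langle\tau\rangle$, where $\tau$ is a triality, so that $|B|=3^{a+1}$. The group $\mathbf G^{F_0}$ contains $P\Omega_8^+(q_0)$, where $q=q_0^{3^a}$, and this has an element of order $9$. If $3\mid q_0$, a regular unipotent element is one. Otherwise one comes from a cyclic subgroup of order $q_0^3\mp1$ in $O_6^{\pm}(q_0)\leq O_8^+(q_0)$. So (C1) follows from $(*)$ again.

In the remaining case $p$ divides $|\mathbf G^F:S|$. Then $S$ is $L_n^\varepsilon(q)$ with $n\geq3$ or $E_6^\varepsilon(q)$, where $\varepsilon=\pm1$ and $p\mid q-\varepsilon$, and $\mathbf G^F/S$ is cyclic. Write $q=q_0^{p^a}$ and $r=\varepsilon q_0$, so that $r\equiv1\pmod p$. There is a maximal torus $\mathbf T$ on which $F_0$ acts as the $r$th power map: for $\varepsilon=-1$, twist the standard torus by the longest element of the Weyl group. The Sylow $p$-subgroup $T$ of $\mathbf T^F$ is homocyclic of rank at least $2$. Its exponent $p^s$ is the $p$-part of $r^{p^a}-1$, so $s>a$. Since $\mathbf G^F=S\mathbf T^F$, we may assume that $\hat S=AS$ with $A=\langle\sigma\rangle T$.

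For $\rho\equiv1\pmod p$ we have $1+\rho+\dots+\rho^{p^{s-1}-1}\equiv p^{s-1}\pmod{p^s}$. Hence $(\sigma^jt)^{p^{s-1}}=t^{p^{s-1}}$ for $t\in T$, and $\kappa(g)=g^{p^{s-1}}$ defines a homomorphism $A\to\Omega_1(T)$. As $T/(T\cap S)$ is cyclic, there is $t\in T\cap S$ with $z=\kappa(t)\neq1$. If $z\notin D\leq A$, then $z\notin\kappa(D)$, since $\kappa(D)\leq D$. Composing $\kappa$ with a linear functional that vanishes on $\kappa(D)$ but not on $z$ proves (C2).
\end{proof}

For $p=2$ we need slightly more, in order to handle diagonal subgroups of $S\times S$.

\begin{lemma}\label{even}
If $p=2$, then (C2) holds for some $A$ and $z$ for which there exists $\beta\in\hat S$ with $z\notin A^\beta$ and $\beta^{-1}\notin A\beta A$.
\end{lemma}

\begin{proof}
Suppose first that $S$ is $L_2(2^r)$ or $Sz(2^r)$, so that $\hat S=S$. Let $A=\langle z\rangle$ have order $2$. By simplicity there is an element $\beta$ of odd order such that $z$ does not normalize $\langle\beta\rangle$. Then $z^\beta\neq z$, and $\beta^{-1}$ is none of $\beta$, $z\beta$, $\beta z$, $\beta^z$.

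Next let $S$ be $L_3(3)$ or $L_2(q)$ with $q\equiv3\pmod4$. Then $\hat S=S\langle b\rangle$ for an involution $b\notin S$. Let $A=\langle b,z\rangle$, where $z\in C_S(b)$ is an involution. Suppose that $\hat S$ has $i$ involutions, with centralizers of order at most $c$. At most five ordered pairs of involutions of $A$ are conjugate in $\hat S$, so $A\cap A^\beta\neq1$ for at most $5c$ elements $\beta$. If $A\cap A^\beta=1$ and $\beta^{-1}=a\beta a'$ with $a,a'\in A$, then $(a\beta)^2\in A\cap A^\beta$, so $a\beta$ is an involution. Thus it suffices that $4i+5c<|\hat S|$. For $PGL_2(q)$ this reads $4q^2+10(q+1)<q^3-q$, which holds for $q\geq7$. For $\Aut L_3(3)$ we have $i=351$, $c=96$ and $|\hat S|=11232$.

Finally let $S=L_2(q)$ with $q\equiv1\pmod4$, acting on the projective line. Write $q=q_0^{2^a}$ with $q_0$ not a perfect square, and choose $r=\pm q_0$ with $r\equiv1\pmod4$. Let $\zeta$ generate the Sylow $2$-subgroup of $\F_q^*$. Its order is at least $2^{a+2}$, since $q=r^{2^a}$. Put
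$$t:x\mapsto\zeta^2x,\qquad b:x\mapsto\zeta/x,\qquad s:x\mapsto x^r,\qquad z:x\mapsto-x,$$
and $A=\langle t,b,s\rangle$. Then $z\in\langle t\rangle\leq S$ and $\hat S/S=\langle bS\rangle\times\langle sS\rangle$. The group $A$ is a $2$-group, consisting of the maps $x\mapsto\zeta^ix^{(-1)^ir^j}$.

The action on $\langle\zeta\rangle/\langle\zeta^4\rangle\cong\mathbb Z/4\mathbb Z$ gives a homomorphism $\kappa$ from $A$ onto the four-group of maps $k\mapsto(-1)^ik+i$. Suppose that $\kappa(g)=\kappa(t)$. Then $g:x\mapsto\zeta^ix^\rho$, where $i\equiv2\pmod4$ and $\rho$ is a power of $r$. So $g^{2^a}$ is multiplication by $\zeta^{in}$, where $n=\prod_{0\leq k<a}(1+\rho^{2^k})$ has $2$-part $2^a$. Thus $\zeta^{in}\neq1$ and $z\in\langle g\rangle$. Hence $z\notin D\leq A$ implies $\kappa(t)\notin\kappa(D)$, and (C2) follows.

Let $\chi:\hat S/S\to\{\pm1\}$ be the homomorphism taking $b$ to $-1$ and $s$ to the sign of $r$. On $PGL_2(q)$ it is the quadratic character of the determinant. Let $g\in\hat S$ act on ordered pairs of distinct points by sending $(x,y)$ to $(x^g,y^g)$ if $\chi(g)=1$, and to $(y^g,x^g)$ otherwise. Then $A$ fixes $(0,\infty)$. There is a nonsquare $u\in\F_q$ such that $u-1$ is a square, for otherwise the $(q+1)/2$ squares would be closed under addition. Choose $\beta\in S$ sending $(0,\infty)$ to $(1,u)$. Then $A^\beta$ fixes $(1,u)$, so $z\notin A^\beta$.

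If $\beta^{-1}\in A\beta A$, then some $g\in A\beta$ interchanges $(0,\infty)$ and $(1,u)$. On the points $0,1,\infty,u$ it agrees with $x\mapsto u(x-1)/(x-u)$ if $\chi(g)=1$, and with $x\mapsto(x-u)/(x-1)$ if $\chi(g)=-1$. Only the identity of $\hat S$ fixes these four points, since a nontrivial field automorphism of $2$-power order fixes no nonsquare. So $g$ equals the map in question. But the first map has nonsquare determinant $-u(u-1)$, and the second has square determinant $u-1$. In both cases this contradicts the value of $\chi(g)$.
\end{proof}

\begin{lemma}\label{strong}
Every $J$ with $1<J<S$ has an adapted pair. If $S$ has no subgroup of index $p$, then $J$ has a strongly adapted pair.
\end{lemma}

\begin{proof}
The first assertion follows from Lemmas \ref{odd} and \ref{even}. By \eqref{ratio}, $|J^A\cap J^S|$ divides $|J^A|$. So an adapted pair is strongly adapted unless $|J^S|=p^k$, and then $k\geq2$ by hypothesis. By Guralnick's theorem \cite[Corollary 2]{Gu}, a transitive nonabelian simple group of prime power degree is either $2$-transitive or is $U_4(2)$ of degree $27$, whose subdegrees are $1,10,16$. In either case some prime $\ell\neq p$ divides all nontrivial subdegrees. A Sylow $\ell$-subgroup of $S$ then fixes exactly one member of $J^S$, and Lemma~\ref{chain}(b) applies.
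\end{proof}

We now put the factors together.

\begin{lemma}\label{core}
Let a finite group $G$ act faithfully on $\Omega$. Let $R\leq N$ be normal subgroups such that $G/N$ is a $p$-group and $N/R=\prod_{\delta\in\Delta}S_\delta$ is a direct product of copies of $S$, permuted transitively by $G$. Then $(G,\Omega)$ covers $(C_p\wr_\Delta G^\Delta,\Delta[Y])$ for some nonempty $Y\subseteq\Delta$, where $G^\Delta$ is the group induced on $\Delta$. If $S$ has no subgroup of index $p$, one can take $|Y|=1$.
\end{lemma}

\begin{proof}
\emph{Step 1: reductions.} Replacing $G$ by a minimal supplement to $R$, we assume that $R\leq\Phi(G)$. Put $E=O^p(G)$. Then $E'R=ER=N$. So $G/E'$ is a $p$-group modulo its Frattini subgroup, hence a $p$-group, and $E$ is perfect.

Some point stabilizer does not contain $E$. Enlarge it to a subgroup $H$ that is maximal subject to not containing $E$. It suffices to prove the conclusion for the action on the cosets of $H$. In doing so we may replace $H$ by a conjugate, and we may factor out any normal subgroup of $G$ contained in $H\cap R$.

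The subgroup $M=H\cap E$ is maximal among the proper $H$-invariant subgroups of $E$. Hence $\Phi(E)\leq M\cap R$, and we assume that $\Phi(E)=1$. By Gasch\"utz's theorems, the nilpotent normal subgroup $U=E\cap R$ is now abelian, is completely reducible as an $E$-module, and has a complement $K=\prod K_\delta$ in $E$, where $K_\delta$ maps isomorphically onto $S_\delta$. As $E$ is perfect, $U$ has no trivial irreducible summand.

\emph{Step 2: $E$ is a direct product.} Let $U_1$ be the product of the irreducible submodules of $U$ that are $p$-groups and on which exactly one $K_\delta$ acts nontrivially. It is normal in $G$. We claim that $U=U_1$.

Suppose that distinct factors $K_\delta$, $K_\epsilon$ act nontrivially on an irreducible summand $V$. Then $C_V(K_\delta)=0$, so $H^1(K,V)$ embeds in the fixed points of $K_\epsilon$ on $H^1(K_\delta,V)$. As a $K_\epsilon$-module, $H^1(K_\delta,V)$ is a section of a direct sum of copies of $V$, and by Clifford's theorem it has no trivial composition factor. Thus $H^1(K,V)=0$.

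It follows that $|H^1(K,U/U_1)|$, which is the number of classes of complements to $U/U_1$ in $E/U_1$, is prime to $p$. So the $p$-group $G/E$ fixes the class of some complement $K^*/U_1$, and $G=UN_G(K^*)$. Since $U\leq\Phi(G)$, the subgroup $K^*$ is normal. As $E$ is perfect, $K^*=E$, and the claim follows.

Put $U_\delta=[U,K_\delta]$ and $L_\delta=U_\delta K_\delta=(UK_\delta)'$. We have shown that $U$ is a $p$-group and that $E$ is the direct product of the groups $L_\delta$. These have trivial centre, and $G$ permutes them as it permutes $\Delta$.

\emph{Step 3: the epimorphism.} Let $L$ be one of the $L_\delta$, and identify the others with $L$ by means of a transversal to $N_G(L)$. Let $\hat L$ be the group of automorphisms of $L$ induced by $N_G(L)$. If $U=1$, so that $L=S$, enlarge $\hat L$ to a group $\hat S$. Conjugation gives a homomorphism $G\to\hat L\wr_\Delta\Sym(\Delta)$ that maps $E$ isomorphically onto $L^\Delta$.

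Given a pair $(A,\phi)$ in $\hat L$, let $P$ be the preimage of $A\wr_\Delta\Sym(\Delta)$ in $G$. Then $PE=G$ and $P\cap E=(A\cap L)^\Delta$. So $P$ is a $p$-group, and $(a_\delta)\pi\mapsto(\phi(a_\delta))\pi$ defines an epimorphism
$$\theta:P\to C_p\wr_\Delta G^\Delta.$$
It remains to choose the pair, and to conjugate $H$ by an element of $E$, so that $\theta(P\cap H)$ fixes a point of some $\Delta[Y]$. Below, $(a_\delta)\pi$ denotes the image of an arbitrary element of $P\cap H$; it normalizes $M$.

\emph{Step 4: the projections of $M$.} Let $M_\delta$ be the projection of $M$ on $L_\delta$. If $U\leq M$, we factor out $U$ before performing Step 3. Thus either $U\not\leq M$ or $U=1$.

Suppose that $U\not\leq M$. Then $MU=E$, so $M\cap U$ is normal in $E$ and equals $\prod(M\cap U_\delta)$. Choose $\delta_0$ with $U_{\delta_0}\not\leq M$ and put $J=M_{\delta_0}$, so that $JU_{\delta_0}=L_{\delta_0}$. The group $J/(M\cap U_{\delta_0})$ is a quotient of $M/(M\cap U)\cong K$, and therefore $J\cap U_{\delta_0}=M\cap U_{\delta_0}$. Hence $V=U_{\delta_0}/(J\cap U_{\delta_0})$ is a nonzero $\F_pS$-module with $C_V(S)=0$. The map $u\mapsto J^u$ thus induces a $J$-equivariant bijection from $V$ onto $J^L$. Let $\ell\neq p$ be a prime dividing $|S|$, and let $D$ be a Sylow $\ell$-subgroup of $J$, hence of $L$. It acts nontrivially on $V=C_V(D)\oplus[V,D]$, with determinant $1$ because $S$ is perfect. So $\dim[V,D]\geq2$, and $J$ has a strongly adapted pair by Lemma~\ref{chain}(b).

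Suppose that $U=1$. Then $M$ is not normal in $E$. Otherwise the $p$-group $H/M$ would normalize a Sylow $p$-subgroup of $E/M$, contrary to the maximality of $M$. If $1<M_{\delta_0}<S$ for some $\delta_0$, we put $J=M_{\delta_0}$ and use Lemma~\ref{strong}. If not, $\prod M_\delta$ is an $H$-invariant normal subgroup of $E$ properly containing $M$, so $M_\delta=S$ for all $\delta$. This last possibility is treated in Step 6.

\emph{Step 5: a proper projection.} Let $(A,\phi)$ be adapted to $J=M_{\delta_0}$. Put $Y=\{\delta:M_\delta\in J^A\}$, and define $f:Y\to\F_p$ by $f(\delta)=\phi(a)$ when $M_\delta=J^a$ with $a\in A$. This is well defined, since $\phi(N_A(J))=0$. From $M_{\delta^\pi}=M_\delta^{a_\delta}$ we get $Y^\pi=Y$ and $f(\delta^\pi)=f(\delta)+\phi(a_\delta)$. So $\theta(P\cap H)$ fixes $f$.

If $S$ has no subgroup of index $p$, we can take the pair to be strongly adapted, say $J^l\notin J^A$ with $l\in L$. Conjugating $H$ by an element of $E$, we replace $M_\delta=J^a$ by its $L$-conjugate $J^{la}$ for every $\delta\in Y\setminus\{\delta_0\}$. Then $Y=\{\delta_0\}$.

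\emph{Step 6: all projections equal $S$.} By Scott's lemma on subdirect products of nonabelian simple groups \cite{Sc}, $M$ is a direct product of full diagonal subgroups over the parts of a partition of $\Delta$. Some part has at least two elements. For $\delta,\epsilon$ in the same part, let $\alpha_{\delta\epsilon}\in\Aut S$ be such that $x_\epsilon=x_\delta^{\alpha_{\delta\epsilon}}$ for all $x\in M$. Then $\pi$ preserves the partition, and
\begin{equation}\label{diag}
\alpha_{\delta^\pi\epsilon^\pi}=a_\delta^{-1}\alpha_{\delta\epsilon}a_\epsilon .
\end{equation}
Fix one $\delta$ in each part. Conjugating $H$ by elements of $E$, we can move the $\alpha_{\delta\epsilon}$ with $\epsilon\neq\delta$ independently within their cosets modulo $S$. We shall arrange that $\delta_0^\pi=\delta_0$ and $\phi(a_{\delta_0})=0$ for a fixed $\delta_0$. This gives the conclusion with $Y=\{\delta_0\}$.

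Assume first that $p=2$ and that some part $\{\epsilon,\delta_0\}$ of size two has $\alpha=\alpha_{\epsilon\delta_0}\in\hat S$. Lemma~\ref{even} gives a pair $(A,\phi)$ and $\beta\in\hat S$ with $\phi(A\cap A^\beta)=0$ and $\beta^{-1}\notin A\beta A$. Since $AS=\hat S$, we can arrange that $\alpha\in A\beta\subseteq\hat S\setminus A$, while the automorphisms of no other part of size two lie in $\hat S\setminus A$. By \eqref{diag}, $\pi$ stabilizes $\{\epsilon,\delta_0\}$. It cannot interchange these points, as $\alpha^{-1}\notin A\alpha A$. So it fixes both, and $a_{\delta_0}=a_\epsilon^\alpha\in A\cap A^\beta$, as required.

In all other cases, choose a part $\Sigma$ with $|\Sigma|\geq2$ and a point $\delta_0\in\Sigma$. Let $(A,\phi)$ be adapted to a Sylow $p$-subgroup $J$ of $S$, and let $T$ be an $A$-invariant Sylow $p$-subgroup of $S$. Then $T\neq J$, because $\phi\neq0$. Arrange that $T^{\alpha_{\epsilon\delta_0}}=J$ for all $\epsilon\in\Sigma\setminus\{\delta_0\}$, and that $\alpha_{\delta\epsilon}$ normalizes $T$ whenever $\delta,\epsilon\neq\delta_0$. The edges $\{\delta,\epsilon\}$ for which $\alpha_{\delta\epsilon}$ is defined and does not normalize $T$ form a star with centre $\delta_0$. By \eqref{diag}, $\pi$ preserves this star.

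If $\pi$ moved $\delta_0$, then $\Sigma=\{\epsilon,\delta_0\}$, $p=2$ and $\alpha^{-1}\in A\alpha A$ for $\alpha=\alpha_{\epsilon\delta_0}$. For $S\in\mathcal L$ the subgroup $\hat S$ is normal of odd index in $\Aut S$, so $\alpha\in\hat S$, which is the case already treated. Thus $\pi$ fixes $\delta_0$. For $\epsilon\in\Sigma\setminus\{\delta_0\}$, equation \eqref{diag} now gives
$$J^{a_{\delta_0}}=T^{\alpha_{\epsilon\delta_0}a_{\delta_0}}=T^{a_\epsilon\alpha_{\epsilon^\pi\delta_0}}=J.$$
Hence $\phi(a_{\delta_0})=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
Let $P\leq G$ be a $p$-subgroup and $\theta:P\to Q$ an epimorphism with $\theta(P_\delta)\leq Q_x$, where $\delta\in\Delta(G)$. Let $\Delta$ be the $P$-orbit of $\delta$. The rule $\rho(\delta^g)=x^{\theta(g)}$ defines a surjection $\rho:\Delta\to X$, and $P^\Delta$ induces $Q$ on its fibres. Let $N/R_p(G)$ be the product of the members of $\Delta$. By Lemma~\ref{core} applied to $NP$, $(G,\Omega)$ covers $(C_p\wr_\Delta P^\Delta,\Delta[Y_0])$ for some $Y_0$, with $|Y_0|=1$ under the additional hypothesis.

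The elements $(v_\epsilon)\pi$ with $v$ constant on the fibres of $\rho$ form a subgroup that maps onto $C_p\wr_XQ$. If such an element fixes the zero function on $Y_0$, its image fixes the zero function on $Y=\rho(Y_0)$. Since covering is transitive, the result follows.
\end{proof}

\section{Proofs of the main results}

When a simple factor has a subgroup of index $p$, we have no control over $Y$ in Proposition~\ref{step}. However, any two consecutive steps yield one imprimitive step.

\begin{lemma}\label{two}
Let $p\geq5$ and let $Q\leq\Sym(X)$ be a transitive $p$-group. Let $Q_1=C_p\wr_XQ$ act on $X_1=X[Y]$, and let $\varnothing\neq Z\subseteq X_1$. Then $(C_p\wr_{X_1}Q_1,X_1[Z])$ covers $Q_1$ in its imprimitive action.
\end{lemma}

\begin{proof}
Regard $Q$ as the top group of $Q_1$. Adding one function $X\to\F_p$ to all members of $Z$ does not change $X_1[Z]$. We claim that after such a change there are $f\in Z$, $x\in X$ and $Z'\subseteq Z\setminus f^Q$ such that $Q_f\leq Q_x$ and every element of $Q$ stabilizing both $Z$ and $Z'$ fixes $x$.

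Suppose that any two members of $Z$ agree wherever both are defined. Choose $f\in Z$ and $x$ in its domain. We can make all members of $Z$ restrictions of the indicator function of $x$. Then $f^\pi\in Z$ implies $x^\pi=x$ for $\pi\in Q$, and we take $Z'=\varnothing$.

Otherwise there are $f,g\in Z$ and $x$ such that $a=f(x)$ and $b=g(x)$ are distinct. We can keep these values and arrange that $f(y)\neq a$ and $g(y)\notin\{a,b\}$ at all $y\neq x$ where they are defined, since at most three summands are forbidden at each $y$. Then $Q_f$ and $Q_g$ fix $x$. Also $g\notin f^Q$, because $g$ omits the value $a$. We take $Z'=\{g\}$, and the claim is proved.

For $v:X\to\F_p$, define $\tilde v:X_1\to\F_p$ by $\tilde v(f^\pi)=v(x^\pi)$ for $\pi\in Q$, and $\tilde v=0$ outside $f^Q$. The elements $\tilde v\pi$ form a subgroup of $C_p\wr_{X_1}Q_1$ isomorphic to $Q_1$ via $\tilde v\pi\mapsto v\pi$. Let $\omega\in X_1[Z]$ be the indicator function of $Z'$ with domain $Z$, and suppose that $\tilde v\pi$ fixes $\omega$. Then $\pi$ stabilizes $Z$, and it stabilizes $Z'$ because $\tilde v$ vanishes there. So $\pi$ fixes $x$. Finally $v(x)=\omega(f^\pi)-\omega(f)=0$. Thus $v\pi$ fixes the zero function on $\{x\}$.
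\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) A nonabelian simple group has no subgroup of index $2$ or $3$. If $p=2$, Lemma~\ref{rare} allows us to assume that all nonabelian composition factors of $G$ lie in $\mathcal L$. These conditions on composition factors pass to quotients. For groups satisfying them, we show by induction on $m$ that if $\lambda_p(G)\geq m$, then every faithful action $(G,\Omega)$ covers $W_m$.

This is trivial for $m=0$. For $m\geq1$, the group $G/K_p(G)$ acts faithfully on $\Delta(G)$, so $(G,\Delta(G))$ covers $W_{m-1}$ by Lemma~\ref{kern} and induction. By Proposition~\ref{step}, $(G,\Omega)$ covers $W_m$. Taking the regular action, we see that $W_m$ is a quotient of a $p$-subgroup of $G$.

(b) By (a) we may assume that $p\geq5$. This time we show that if $\lambda_p(G)\geq m$, then every faithful action $(G,\Omega)$ covers $W_{\lceil m/2\rceil}$. The case $m=0$ is trivial, and the case $m=1$ is Proposition~\ref{step} with $|X|=1$. For $m\geq2$ put $G_1=G/K_p(G)$. By Lemma~\ref{kern} and induction, $(G_1,\Delta(G_1))$ covers $W_{\lceil m/2\rceil-1}$. Apply Proposition~\ref{step} first to the action of $G_1$ on $\Delta(G)$ and then to that of $G$ on $\Omega$. Lemma~\ref{two} completes the induction.

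In particular, if $\lambda_p(G)=m\geq1$, then $(G,\Delta(G))$ covers $W_{\lfloor m/2\rfloor}$. By Proposition~\ref{step}, the group $C_p\wr W_{\lfloor m/2\rfloor}=W_{\lfloor m/2\rfloor+1}$ is a quotient of a $p$-subgroup of $G$.
\end{proof}

Two more lemmas are needed for the results on varieties. Recall that for $m\geq1$ the group $W_m$ is generated by elements of order $p$, and has exponent $p^m$ and class $p^{m-1}$.

\begin{lemma}\label{add}
For proper varieties $\mathfrak U,\V$ and a nontrivial word $w$,
$$\mu_p(\mathfrak U\V)=\mu_p(\mathfrak U)+\mu_p(\V)\qquad\text{and}\qquad\mu_p(w^{p^e})=\mu_p(w)+e.$$
\end{lemma}

\begin{proof}
Let $j=\mu_p(\V)$. The $\V$-verbal subgroup of $W_i\wr W_j$ lies in the base group. For $a\in W_i$ of order $p$, the $\V$-verbal subgroup of $\langle a\rangle\wr W_j\cong W_{j+1}$ is nontrivial and normal, so it projects onto $\langle a\rangle$ in every coordinate. Hence the $\V$-verbal subgroup of $W_{i+j}$ is a subdirect power of $W_i$. So $W_{i+j}\in\mathfrak U\V$ if and only if $W_i\in\mathfrak U$.

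Now let $j=\mu_p(w)$. The $w$-values of $W_e\wr W_j$ lie in the base group, which has exponent $p^e$. On the other hand, $W_{j+e+1}$ contains $C_{p^{e+1}}\wr W_j$. This group maps onto $W_{j+1}$, and a nontrivial $w$-value of $W_{j+1}$ lifts to a $w$-value of order $p^{e+1}$.
\end{proof}

\begin{lemma}\label{law}
Let $p\geq5$, and let $Q=W_2$ act on $Z=\F_p^{\,p}$ in product action. For some $k\geq1$, the group $W_k\wr_ZQ$ satisfies a law that fails in $W_{k+2}$.
\end{lemma}

\begin{proof}
Let $X$ be the set of $p^2$ points on which $Q$ usually acts, and fix $o\in X$. The base group $V$ of $Q$ is its only abelian maximal subgroup, so it is characteristic. We have $Q_o\leq V$, whereas $Q_z\not\leq V$ for $z\in Z$.

Let $F$ be a free group of rank $2$, and fix an epimorphism $\psi_0:F\to Q$. For every homomorphism $\psi:F\to Q$ and every $z\in Z$, there is $g\in F$ such that $\psi(g)$ fixes $z$ and $\psi_0(g)$ moves $o$. Indeed, otherwise $\ker\psi\leq\ker\psi_0$, because $Q_o$ is core-free. Then $\psi_0=\alpha\circ\psi$ for some $\alpha\in\Aut Q$ with $\alpha(Q_z)\leq Q_o\leq V$, which is impossible.

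Choose such a $g$ for each of the finitely many pairs $(\psi,z)$. List them as $g_1,\dots,g_n$, with repetitions so that $n=p^{k-1}$ for some $k$. Let $u_1,\dots,u_n$ be copies of $\gamma_{p+1}$ in disjoint sets of new variables, and put
$$w=\bigl[[u_1,g_1],[u_2,g_2],\dots,[u_n,g_n]\bigr].$$

Evaluate $w$ in $W_k\wr_ZQ$. Since $Q$ has class $p$, all $u_i$ and $[u_i,g_i]$ lie in the base group. Each $z\in Z$ is fixed by the value of some $g_i$, and for that $i$ the $z$-coordinate of $[u_i,g_i]$ lies in $W_k'$. So the $z$-coordinate of $w$ lies in $\gamma_{n+1}(W_k)=1$. Thus $w$ is a law of $W_k\wr_ZQ$.

In $W_{k+2}=W_k\wr_XQ$, evaluate the generators of $F$ in the top group by $\psi_0$. Choose $a_1,\dots,a_n\in W_k$ of order $p$ with $[a_1,\dots,a_n]\neq1$, and let $d\in Q$ be a $p^2$-cycle. For $v\in\langle a_i\rangle^X$, written additively, $v(d-1)^p=v(d^p-1)$ is a $\gamma_{p+1}$-value. These values are all the functions with zero sum on each cycle of $d^p$. The cycles have length $p>2$, so we can prescribe two coordinates of $u_i$ freely in $\langle a_i\rangle$. As $\psi_0(g_i)$ moves $o$, we can make the $o$-coordinate of $[u_i,g_i]$ equal to $a_i$. The $o$-coordinate of $w$ is then $[a_1,\dots,a_n]\neq1$.
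\end{proof}

\begin{proof}[Proof of Theorem \ref{var}]
The upper bounds in (a) and (b) follow from Theorem~\ref{main}, since varieties are closed under taking sections.

Let $S$ be a nonabelian simple group of order divisible by $p$, and let $H\leq\Sym(\Gamma)$ be transitive. The base group of $S\wr_\Gamma H$ is a minimal normal subgroup with trivial centralizer, so
\begin{equation}\label{plus}
\lambda_p(S\wr_\Gamma H)=\lambda_p(H)+1.
\end{equation}
Take $S=L_2(5)$ of degree $6$ if $p\leq3$, and $S=\Alt(p)$ of degree $p$ if $p\geq5$. All orbits of a Sylow $p$-subgroup of $S$ have length $p$. The $m$-fold iterated permutational wreath product $H_m$ of copies of $S$ has $\lambda_p(H_m)=m$. Its Sylow $p$-subgroup has all orbits of length $p^m$, so it embeds in a direct power of $W_m$. Hence $\Lambda_p(\V)\geq\mu_p(\V)$, which proves (a) and (b).

For (c), take $k$ and $w$ from Lemma~\ref{law}, and let $\mathfrak U$ be the variety defined by $w$. Then $1\leq\mu_p(\mathfrak U)\leq k+1$. The group $H_2=\Alt(p)\wr\Alt(p)$ acts faithfully on $Z$ in product action, and $G=H_k\wr_ZH_2$ has Sylow $p$-subgroup $W_k\wr_ZW_2\in\mathfrak U$. Regard $G$ as a transitive group of degree $p^{k+p}$, and let $G_n$ be the $n$-fold iterated wreath product of copies of $G$. Its Sylow $p$-subgroups lie in $\mathfrak U^n$, and $\lambda_p(G_n)=n(k+2)$ by repeated use of \eqref{plus}. By Lemma~\ref{add}, $n\leq\mu_p(\mathfrak U^n)\leq n(k+1)$. So (c) holds for the varieties $\mathfrak U^n$ with $c=(k+2)/(k+1)$.
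\end{proof}

\begin{proof}[Proof of Corollaries \ref{words} and \ref{global}]
By Lemma~\ref{add}, the variety defined by $w^{p^e}$ has $\mu_p$ equal to $\mu_p(w)+e$. Corollary~\ref{words} therefore follows from Theorems \ref{main} and \ref{var}. In Corollary~\ref{global}, a Sylow $2$-subgroup of $G$ satisfies $w^{2^e}\equiv1$, so Corollary~\ref{words} applies.
\end{proof}

\end{document}
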